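\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\pd}{pd}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Bounds for Caching and $k$-Server\\ with Misaligned Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple way to advise an online algorithm is to give it a trace, such as yesterday's requests, which the input is expected to resemble. Known guarantees that approach the offline optimum in this model compare the $t$-th request with the $t$-th entry of the trace. One inserted request can make them vacuous, although it changes the optimum by only a constant. The natural error measure is the edit distance $d$, but then the algorithm must also work out, online, where in the trace it is.

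We show that for caching, and for $k$-server on every metric of unit diameter, a deterministic polynomial-time algorithm achieves cost $\opt+O(d)$. With $N$ traces it achieves $\opt+O(d+k\log N)$, where $d$ is the distance to the nearest one. Both terms are optimal. We also show that the optimal randomized competitive ratio for caching with one trace is $\Theta(\log(2+\min(d/\opt,k)))$. For general metrical task systems of diameter $D$ with bounded tasks, misalignment has a price: we achieve $\opt+O(d\log D)$ and prove a lower bound of $\opt+\Omega(d\sqrt{\log D})$.
\end{abstract}

\section{Introduction}

In the \emph{$k$-server} problem, requests to points of a metric space arrive one at a time, and each must be served by moving one of $k$ servers to it. The cost is the total distance moved \cite{MMS}. \emph{Caching} is the special case of a uniform metric. Without information about the future, the best competitive ratio for caching is $k$ for deterministic algorithms and $\Theta(\log k)$ for randomized ones \cite{ST,Fiat}.

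Lykouris and Vassilvitskii \cite{LV} showed that these bounds can be beaten with an oracle that predicts the next arrival of each requested page. Rohatgi \cite{Rohatgi} improved the dependence on the oracle's $\ell_1$ error, proved the first lower bound, and asked how accurate predictions must be in order to help. The bounds for this oracle have since been sharpened \cite{Wei,Recent}.

Two limitations of next-arrival predictions have also become clear. They do not extend to $k$-server: even perfect ones give no asymptotic benefit for weighted caching \cite{JPS,ACEPS}. And they are unstable: changing one request of a perfectly predicted input can make the $\ell_1$ error unbounded \cite{CTT}. Bounds in terms of that error therefore leave a basic question open. \emph{If today's input is close to one that we have seen before, can we serve it almost optimally?}

To study this question, one gives the algorithm a library of complete request sequences, or \emph{traces}. Improving on \cite{EKS}, Eli\'a\v{s}, Kaplan, Mansour and Moran proved the following.

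\begin{theorem}[\cite{EKMM}]\label{thm:prior}
Given $N$ traces, a randomized caching algorithm achieves expected cost $\opt+O(\mu+k\log N)$, where $\mu$ is the Hamming distance from the input to the nearest trace.
\end{theorem}

Hamming distance presumes that input and trace run in lockstep. If a loop runs one extra time, then $\mu$ can be as large as the length of the input. The optimal cost, in contrast, is Lipschitz in the \emph{edit distance} $\ed$.

In this paper we obtain guarantees in terms of edit distance. Let the advice be any finitely supported distribution $\pi$ over traces. For an input $y$, define the error
\begin{equation}\label{eq:eta}
\eta=\min_{x}\Big(\ed(x,y)+D\log\frac1{\pi(x)}\Big),
\end{equation}
where $D=k$ for caching and $k$-server. For one trace, $\eta$ is the edit distance. For $N$ equally weighted traces it is at most $2\mu+k\log N$. If $\pi$ is a generative model, the second term is $D$ times its log loss on a corrected version of the input. Our algorithms do not know $\eta$.

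\begin{theorem}\label{thm:server}
On every metric of diameter at most $1$, there is a deterministic $k$-server algorithm with cost at most $\opt+O(\eta)$. It runs in polynomial time if $\pi$ is listed explicitly.
\end{theorem}

Up to constants, this extends Theorem~\ref{thm:prior} from Hamming distance to edit distance and from caching to $k$-server, and it removes the randomization. Both terms of \eqref{eq:eta} are necessary, even for randomized caching. The advice is also easy to learn. If $x$ and $y$ are independent samples from one distribution, then $\E\ed(x,y)\le2\inf_z\E\ed(z,y)$, so one past input is within a factor $2$ of the best fixed trace. In fact the algorithm can use its own history as the advice.

\begin{corollary}\label{cor:self}
On every metric of diameter at most $1$, there is a deterministic $k$-server algorithm that uses no advice and has the following guarantee. Suppose that an input of length $n$ can be cut into nonempty strings $u_1,\dots,u_z$, where $u_i$ is within edit distance $d_i$ of a (possibly empty) substring of $u_1\cdots u_{i-1}$. Then the cost is at most $\opt+O(\sum_i d_i+zk\log(n+1))$.
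\end{corollary}

For caching we also answer the analogue of Rohatgi's question, at every error level.

\begin{theorem}\label{thm:ratio}
There is a randomized caching algorithm with competitive ratio
\[O\big(\log(2+\min(\eta/\opt,\,k))\big).\]
As a function of $\eta/\opt$ and $k$, this is optimal up to a constant factor, even with one trace.
\end{theorem}

Finally, we ask whether misalignment costs only a constant factor in other online problems. For metrical task systems \cite{BLS} with tasks valued in $[0,1]$, let $D\ge1$ in \eqref{eq:eta} be a bound on the diameter.

\begin{theorem}\label{thm:mts}
Every such task system has a deterministic algorithm with cost at most
\[\opt+O\big(\eta\log(2+\min(\eta,D))\big).\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every large $D$ there is such a task system, on a cycle of diameter at most $D$, with the following property. If a randomized algorithm given one trace always has expected cost at most $\opt+\gamma\eta+\beta$, for constants $\gamma$ and $\beta$, then $\gamma=\Omega(\sqrt{\log D})$.
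\end{theorem}

Without insertions and deletions, one trace yields cost $\opt+O(\eta)$ in every task system \cite{CTT}. So Theorem~\ref{thm:lower} isolates the price of not knowing one's position in the trace, and shows that Theorem~\ref{thm:server} depends on the structure of $k$-server. The gap between $\sqrt{\log D}$ and $\log D$ remains open.

\subsection{Roadmap}

Section~\ref{sec:prelim} defines the model, and Section~\ref{sec:tech} outlines the proofs. Section~\ref{sec:pin} solves $k$-server when the edit distance is a small fraction of $k$. Section~\ref{sec:track} removes this restriction and proves Theorem~\ref{thm:server} and Corollary~\ref{cor:self}. Sections~\ref{sec:pool} and~\ref{sec:mts} give the algorithms of Theorems~\ref{thm:ratio} and~\ref{thm:mts}. All lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The online problems}

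For $k$-server we assume that the metric has diameter at most $1$. For caching, the servers start on dummy pages that are never requested.

A \emph{metrical task system} has a finite metric space of states. A request is a \emph{task}, which for us is a function from states to $[0,1]$. On seeing a task, the algorithm moves to any state, and pays the distance moved plus the value of the task there.

We write $\opt(y)$ for the optimal offline cost on $y$. If $u$ is a segment of the input, the \emph{share} of $u$ is the cost that a fixed optimal solution for $y$ pays during $u$. Logarithms have base $2$.

\subsection{Edit distance}

We write $x_{\le p}$, $x_{>p}$ and $x_{(p,q]}$ for prefixes, suffixes and substrings. If $p\ge|x|$ then $x_{\le p}=x$ and $x_{>p}$ is empty.

An \emph{alignment} of two strings is an order-preserving partial matching of their positions. Each unmatched position costs $1$. For caching and $k$-server, only equal symbols may be matched. For task systems, any two tasks $s,s'$ may be matched, at cost $\|s-s'\|_\infty$. The edit distance $\ed$ is the least cost of an alignment, and it is a metric. The \emph{prefix distance} is
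\[\pd(u,x)=\min_p\ed(u,x_{\le p}).\]

An alignment of a nonempty string $u$ with $x$ can be \emph{split}: there are indices $0=q(0)\le\dots\le q(|u|)=|x|$ such that the alignment consists of alignments of $u_t$ with $x_{(q(t-1),q(t)]}$. The part that covers $u_{(\tau,t]}$ costs at least $|q(t)-q(\tau)-(t-\tau)|$.

\begin{claim}\label{cl:ed}
For all strings $u,v,x,x'$:
\begin{itemize}
\item[(a)] $\pd(u,x')\le\pd(u,x)+\ed(x,x')$.
\item[(b)] $\ed(u,x_{\le|u|})\le2\pd(u,x)$.
\item[(c)] Both $\pd(u,x)$ and $\pd(v,x_{>|u|})$ are at most $\pd(uv,x)$.
\item[(d)] If $|u|=|v|$, then restricting $u$ and $v$ to the same interval of positions does not increase their edit distance.
\end{itemize}
\end{claim}

\begin{proof}
By splitting, every prefix of $x$ is within $\ed(x,x')$ of a prefix of $x'$, which gives (a). For (b), the length of the best prefix is within $\pd(u,x)$ of $|u|$. For (c), split an optimal alignment after $u$. The first part aligns $u$ with some $x_{\le p}$ and costs at least $|p-|u||$. By (a), this pays for replacing $x_{>p}$ with $x_{>|u|}$ in the second part. The same argument, applied at both ends, gives (d).
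\end{proof}

Deleting a request never increases the optimal cost. An inserted request can be served by a round trip of cost at most $2$, or in a task system by staying in place. Replacing a task $s$ by $s'$ changes the cost of any solution by at most $\|s-s'\|_\infty$. Hence, from any starting state,
\begin{equation}\label{eq:lip}
|\opt(u)-\opt(v)|\le\begin{cases}2\ed(u,v)&\text{for $k$-server,}\\ \ed(u,v)&\text{for task systems.}\end{cases}
\end{equation}

\subsection{Phases}

The \emph{$m$-phases} of a string are obtained by cutting it greedily into maximal segments with at most $m$ distinct symbols. In caching, a page requested in a $k$-phase is \emph{clean} if it was not requested in the previous one.

\begin{lemma}[\cite{Fiat}]\label{lem:clean}
If $L$ is the total number of clean pages over all $k$-phases, then $L/2\le\opt\le L$.
\end{lemma}

\section{Our techniques and related work}\label{sec:tech}

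The natural approach is to keep a pointer into the trace and imitate an optimal solution for the trace. When a request disagrees with the pointer, however, we cannot tell whether something was inserted or deleted, and in a nearly periodic trace this can stay unclear for a long time. General tools for moving the pointer lose more than a constant factor. The random walk of \cite{CGK} loses a factor of order $d$. Treating the offset of the pointer as the state of a task system gives a factor $O(d)$ deterministically \cite{BLS} and $O(\log^2d)$ with randomization \cite{BCLL}.

For $k$-server we avoid making the decision. At a disagreement we put spare servers on both points involved, and from then on ignore these points in both strings. At least one of the two is touched by an optimal alignment. So, as in the matching argument for vertex cover, there are at most $d$ disagreements. The spare servers must be returned after $\Theta(k)$ distinct points have been requested. If $d$ is a small fraction of $k$, one of these points is untouched by edits, and this lets us recover the pointer up to the number of \emph{recent} edits.

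For larger errors we locate the input in the library only approximately. We run weighted majority \cite{LW} over experts that are approximate positions. As in the furthest-reaching method of \cite{LaV}, an expert branches only when it has used up its edit budget, so we never pay to learn when the edits occurred. For general task systems we run this tracker at all scales at once, and let each scale correct the plan of the next coarser one.

The lower bound for task systems hides an independent drift of the pointer at each of $h$ scales. The algorithm pays for each scale separately, whereas in the edit distance the drifts cancel down to $\sqrt h$. The same contrast underlies the lower bound of Peserico and Scquizzato for matching on the line \cite{PS}.

Variants of edit distance have been used as error measures before. Lykouris and Vassilvitskii \cite{LV} obtain a competitive ratio linear in one variant, normalized by $\opt$. For weighted caching, Jiang, Panigrahi and Sun \cite{JPS} obtain cost $O(\opt+\ell_{ed})$ for a weighted variant $\ell_{ed}$, using randomization and an extra cache slot. In both models predictions arrive along with the requests, and as noted in \cite{JPS}, neither variant is the classical edit distance. Our bounds are not directly comparable with these, or with the $\ell_1$ bounds for next-arrival predictions. We take from \cite{EKMM} the idea of separating a learner, which changes its forecast rarely, from an algorithm which follows the forecast. Our randomized caching algorithm builds on random marking \cite{Fiat}, and widens its doubt by doubling, in the spirit of \cite{ACEPS}.

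\section{Following a nearby trace}\label{sec:pin}

Let $b=\lfloor(k-1)/8\rfloor$. In this section we are given a trace $x$, and the input $u$ satisfies $\ed(u,x_{\le q})=e\le b$ for some unknown $q$ and $e$.

\subsection{Recovering the pointer}

Cut $u$ into pieces at arbitrary times $0=t_0<t_1<\cdots$. Let $p_i$ be an index $p$ that minimizes $\ed(u_{\le t_i},x_{\le p})$. This index can be computed online, and $p_0=0$. For the analysis, fix and split an optimal alignment of $u$ with $x_{\le q}$. Let $q_i=q(t_i)$, and let $e_i$ be the cost of the part that covers piece $i$. Thus $\sum_i e_i=e$. Put $e_0=0$.

\begin{lemma}\label{lem:sync}
If piece $i$ contains more than $2b$ distinct points, then $|p_i-q_i|\le2e_i$.
\end{lemma}

\begin{proof}
Consider the fixed alignment of $u_{\le t_i}$ with $x_{\le q_i}$, and an optimal alignment of $u_{\le t_i}$ with $x_{\le p_i}$. Each leaves at most $b$ positions unmatched. So some point $v$ of piece $i$ has no unmatched occurrence in either alignment. Both alignments then match the $j$-th occurrence of $v$ in $u$ to its $j$-th occurrence in $x$, for every $j$. In particular they share a matched pair $(t,p)$ with $t$ in piece $i$.

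After this pair the first alignment costs at most $e_i$. So does the second, since otherwise exchanging the tails would contradict the choice of $p_i$. Hence $q_i$ and $p_i$ are both within $e_i$ of $p+t_i-t$.
\end{proof}

Let $E_i$ consist of the points that are unmatched in the part covering piece $i$, together with the points of $x$ between $p_{i-1}$ and $q_{i-1}$. To \emph{erase} a set from a string is to delete all occurrences of its elements. The next claim follows directly from this definition and Lemma~\ref{lem:sync}.

\begin{claim}\label{cl:erase}
After $E_i$ is erased from both strings, piece $i$ is a prefix of $x_{>p_{i-1}}$. If $i=1$ or piece $i-1$ has more than $2b$ distinct points, then $|E_i|\le e_i+2e_{i-1}\le2b$.
\end{claim}

\subsection{Pinning disputed points}

Regard each server as starting on its own never-requested copy of its initial point, at distance $0$ from that point. Fix an optimal schedule for $x$ that is lazy: it moves a server only onto the current request, and only if that point is unoccupied. Let $C_p$ be its configuration and $A(p)$ its cost after $p$ requests.

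\begin{claim}\label{cl:idle}
Suppose that $x_{(p,p']}$ has $j\le k$ distinct points. Then at least $k-j$ servers are \emph{idle} during this substring, meaning that they neither move nor stand on one of its points. Moreover, $A(p')-A(p)\le2j$.
\end{claim}

\begin{proof}
A server that is not idle ends the substring on one of its $j$ points, and no two servers share a point. For the second statement, choose $j$ servers that include all the non-idle ones. We could move them to the $j$ points, serve the substring for free, and then move them to their places in $C_{p'}$. This costs at most $2j$, and the schedule is optimal.
\end{proof}

\paragraph{Algorithm description}
The algorithm \textsc{pin} takes the pieces to be the $(2b+1)$-phases of $u$. It begins phase $i$ in configuration $C_{p_{i-1}}$, with pointer $p=p_{i-1}$ and an empty set $S$ of \emph{pinned} points. The \emph{window} is the longest prefix of $x_{>p_{i-1}}$ with at most $4b+1$ distinct points. The servers that are idle during the window are \emph{spare}. There are at least $k-4b-1\ge4b$ of them. The other servers follow the schedule whenever $p$ advances.

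A request $v\in S$ needs no action. On a request $v\notin S$, first advance $p$ while $x_{p+1}\in S$. If now $x_{p+1}=v$, advance $p$ once more, which serves $v$. Otherwise there is a \emph{conflict}: add $v$ to $S$, add $x_{p+1}$ too if it exists, and send an unused spare server to each added point.

When the first request of the next phase arrives, return the spare servers and move to $C_{p_i}$.

\paragraph{Algorithm analysis}
We must check that the spare servers suffice and that the pointer stays in the window.

\begin{lemma}\label{lem:pin}
The algorithm \textsc{pin} is well defined on $u$, and its cost is at most $A(q)+44e$.
\end{lemma}

\begin{proof}
Fix a phase $i$. The rules for $p$ and $S$ maintain this invariant: after $S$ is erased, the requests handled so far in the phase form the same string as $x_{(p_{i-1},p]}$.

Every conflict adds a new element of $E_i$ to $S$. Otherwise, take $S$ as it was before the conflict and erase $S\cup E_i$ from the phase and from $x_{>p_{i-1}}$. By the invariant, the results have a common prefix after which the first continues with $v$, while the second ends or continues with another point. This contradicts Claim~\ref{cl:erase}.

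So there are at most $|E_i|\le2b$ conflicts, and $|S\cup E_i|\le2|E_i|\le4b$. The spare servers therefore suffice. Every point passed by the pointer is requested in the phase or pinned, and each conflict pins at most one point that is not requested in the phase. So the pointer passes at most $4b+1$ distinct points and stays in the window.

Let $\hat p$ be the final pointer of the phase. In the last phase, replace $p_i$ by $q$ for the analysis. After the final $S\cup E_i$ is erased, the prefixes $x_{\le p_{i-1}}$ and $x_{\le q_{i-1}}$ become equal, and both $x_{(p_{i-1},\hat p]}$ and $x_{(q_{i-1},q_i]}$ become equal to the erased phase. Hence every point of $x$ between $\hat p$ and $q_i$ lies in $S\cup E_i$. By Lemma~\ref{lem:sync}, the number of distinct points between $\hat p$ and $p_i$ is
\[j\le2|E_i|+2e_i\le4(e_i+e_{i-1})\le k.\]
Claim~\ref{cl:idle} gives $|A(\hat p)-A(p_i)|\le2j$. The phase costs at most
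\[A(\hat p)-A(p_{i-1})+2|S|+|A(\hat p)-A(p_i)|\le A(p_i)-A(p_{i-1})+4|E_i|+4j.\]
The last two terms total at most $20e_i+24e_{i-1}$. Summing over the phases proves the lemma.
\end{proof}

\section{The general $k$-server algorithm}\label{sec:track}

We now cut an arbitrary input into a few segments to which Section~\ref{sec:pin} applies. The following lemma concerns only strings, and holds for both versions of the edit distance.

\begin{lemma}\label{lem:track}
For every $r>0$ there is a deterministic online algorithm \textsc{track} that cuts $y$ into \emph{epochs}. On seeing the first request of an epoch $u$, it announces a \emph{forecast} $g$, and $\pd(u,g)\le r$ holds. For every trace $x$, the number of epochs is
\[O\Big(1+\frac{\pd(y,x)}r+\log\frac1{\pi(x)}\Big).\]
If $\pi(x)>1/2$ and $\pd(y,x)\le r$, then there is one epoch and its forecast is $x$.
\end{lemma}

\paragraph{Algorithm description}
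Put $\sigma=r/12$ and $\lambda=2\lfloor\sigma\rfloor+1$, so that $\lambda\ge\sigma$. An \emph{expert} is a triple $(x,\tau,p)$, which asserts that after time $\tau$ the input resembles $x_{>p}$. We start with the experts $(x,0,0)$, with weights $\pi(x)$. An expert \emph{dies} at the first time $t$ with $\pd(y_{(\tau,t]},x_{>p})>2\sigma$. It is then replaced by the children
\[(x,\ t,\ p+t-\tau+j\lambda),\qquad j\in\mathbb Z,\]
with the last coordinate clipped to $[0,|x|]$. Child $j$ gets a $2^{-|j|}/6$ fraction of the parent's weight, so the children together get half of it.

The algorithm works in rounds. Suppose that a round begins after time $t_0$, with total weight $W$. The \emph{proposal} of a current expert $(x,\tau,p)$ is $x_{>p+t_0-\tau}$. Let $M$ be the length of the longest trace. Choose a proposal $g$ and a length $\ell^*\le M$, with $\ell^*$ as large as possible, such that the experts whose proposals $f$ satisfy
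\begin{equation}\label{eq:agree}
\ed(f_{\le\ell^*},g_{\le\ell^*})\le8\sigma
\end{equation}
have weight more than $W/2$. The length $0$ always qualifies.

The round ends at the first time $t$ by which experts of weight at least $W/2$, among those present at time $t_0$, have died. The requests of the round before $y_t$, if any, form an epoch with forecast $g$. The request $y_t$ forms an epoch by itself, with forecast $y_t$.

We make one modification. If some trace $x$ has $\pi(x)>1/2$, then the first epoch is instead the longest prefix $u$ of $y$ with $\pd(u,x)\le r$, and its forecast is $x$. Afterwards we use the epochs defined above. The epoch in progress is shortened and its forecast is shifted, as Claim~\ref{cl:ed}(c) allows.

\paragraph{Algorithm analysis}
Merging equal experts leaves polynomially many, so the algorithm runs in polynomial time. The modification adds at most one epoch and gives the last statement of the lemma.

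\begin{proof}[Proof of Lemma~\ref{lem:track}]
We first check the forecast $g$ of a round. Let $u$ be its epoch and $\ell=\min(|u|,M)$. The experts from time $t_0$ that survive $u$ have weight more than $W/2$. By Claim~\ref{cl:ed}(c) and (b), each of their proposals $f$ satisfies $\ed(u,f_{\le\ell})\le4\sigma$. These prefixes are pairwise within distance $8\sigma$, so $\ell^*\ge\ell$. Any two majorities intersect, so the proposal $f$ of some survivor satisfies \eqref{eq:agree}. By Claim~\ref{cl:ed}(a),
\[\pd(u,g)\le\pd(u,f_{\le\ell^*})+8\sigma\le12\sigma=r.\]

Now fix a trace $x$, and split an alignment of $y$ with a prefix of $x$ that has cost $d=\pd(y,x)$. Call an expert $(x,\tau,p)$ \emph{good} if $|p-q(\tau)|\le\sigma$. The expert $(x,0,0)$ is good. Suppose that a good expert dies at time $t$, and let $c$ be the cost of the alignment on $y_{(\tau,t]}$. Claim~\ref{cl:ed}(a) gives $2\sigma<\sigma+c$, so $c>\sigma$. Also $|p+t-\tau-q(t)|\le\sigma+c$. Hence there is a good child whose index satisfies $|j|\lambda\le2\sigma+c\le3c$. Its fraction of the weight is at least $2^{-|j|-3}\ge2^{-6c/\sigma}$.

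The lifetimes of these successive good experts are disjoint. So the total weight never falls below $\pi(x)2^{-6d/\sigma}$. It starts at $1$, and each completed round multiplies it by at most $3/4$. This bounds the number of rounds, and each round has at most two epochs.
\end{proof}

\begin{corollary}\label{cor:cases}
If $D/16\le r\le D$, then one of the following holds.
\begin{itemize}
\item[(i)] There is one epoch, and its forecast $x$ satisfies $\ed(x,y)\le\min(\eta,r)$.
\item[(ii)] We have $\eta\ge r$, and there are $O(\eta/D)$ epochs.
\end{itemize}
\end{corollary}

\begin{proof}
Let $x$ attain the minimum in \eqref{eq:eta}. If $\pi(x)>1/2$ and $\ed(x,y)\le r$, we get (i). Otherwise $\eta\ge r$, and Lemma~\ref{lem:track} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:server}]
Run \textsc{track} with $r=b+1/2\in[k/16,k]$. Edit distances are integers here, so every epoch $u$ with forecast $g$ has $\pd(u,g)\le b$. At the start of each epoch, return to the initial configuration and run \textsc{pin} with trace $g$.

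In case (i) of Corollary~\ref{cor:cases}, Lemma~\ref{lem:pin} with $q=|x|$ and \eqref{eq:lip} bound the cost by $\opt(x)+44\eta\le\opt(y)+46\eta$.

For any epoch, choose $q$ with $\ed(u,g_{\le q})\le b$. Moving between two configurations costs at most $k$, so optimality of the schedule gives
\[A(q)\le\opt(g_{\le q})+k\le\opt(u)+2b+k.\]
For the same reason, $\opt(u)$ exceeds the share of $u$ by at most $k$. So every epoch costs at most its share plus $O(k)$. In case (ii) the total is $\opt(y)+O(\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
We work in stages. A stage that starts after $t$ requests runs the above algorithm with $\pi$ uniform on the $t+1$ suffixes of $y_{\le t}$. It ends with the first request that makes its prefix distance to every suffix exceed $R=k\log(t+2)$. The least of these distances is at most $R+1$, so the stage has $O(R/k)$ epochs and costs at most its share plus $O(R)$.

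At most $z$ stages contain the last request of some $u_i$, and together they contribute $O(zk\log(n+1))$. Any other stage is complete and lies inside one $u_i$. The given alignment of $u_i$ pairs this stage with a substring of $y_{\le t}$, so it costs more than $R$ on the stage. These stages therefore contribute $O(\sum_i d_i)$.
\end{proof}

\section{An optimal competitive ratio for caching}\label{sec:pool}

When $\eta$ is much larger than $\opt$, we cannot afford to pay for every edit. We instead use the forecast only to rank pages, and evict at random among those ranked last. We allow the algorithm to fetch pages early and charge it for all fetches. As usual, postponing fetches until they are needed does not increase the cost.

\paragraph{Algorithm description}
The algorithm \textsc{pool} runs \textsc{track} with $r=b+1/2$. In the first $k$-phase it simply fills the cache. At the start of each later $k$-phase, the cache holds the $k$ pages of the previous phase, which we call \emph{old}. Let $g$ be the current forecast, and let $p$ minimize the edit distance between $g_{\le p}$ and the part of the current epoch before this phase. Rank the old pages by their first occurrence in $g_{>p}$, with absent pages last.

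Let $U$ be the set of old pages not yet requested in the phase, and let $a$ be the number of clean pages so far. Note that $a\le|U|$. The algorithm keeps a \emph{width} $w$ and a \emph{pool} $P\subseteq U$. Initially $w=1$ and $P$ holds the last-ranked page. On a request, it removes the page from $U$ and $P$ if present, and updates $a$. Then, as long as
\[P\ne U\quad\text{and}\quad\big(|P|\le w/2\ \text{ or }\ a>w/4\big),\]
it doubles $w$ and resets $P$ to the $\min(w,|U|)$ last-ranked pages of $U$. Afterwards $a\le|P|$. Once $P=U$, this equality holds for the rest of the phase.

The cache holds the old pages and the clean pages seen so far, except for $a$ pages of $P$, the \emph{holes}. After a reset, the holes are drawn afresh, uniformly at random. On any other miss, a uniformly random cached page of $P$ is evicted. The pool does not depend on the random choices, so by symmetry the holes always form a uniformly random $a$-subset of $P$.

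\paragraph{Algorithm analysis}
Say that the ranking has \emph{defect} at most $\delta$ if there is a set $E$ of at most $\delta$ pages with the following property. Whenever an old page outside $E$ has been requested in the phase, so has every earlier-ranked old page outside $E$. The defect is always at most $k$.

\begin{lemma}\label{lem:pool}
A phase with $c\ge1$ clean pages and defect at most $\delta$ has expected cost $O(c\log(2+\delta/c))$.
\end{lemma}

\begin{proof}
We first bound the final width $w^*$. Let $w_0$ be the least power of two that is at least $4(c+\delta)$. Suppose that the width $w_0$ is doubled. Since $a\le w_0/4$, at that moment $P\ne U$ and $|P|\le w_0/2$. The pool therefore started with $w_0$ pages, and more than $\delta$ of them have been requested. One of these is outside $E$. All pages of $U\setminus P$ are ranked before it, so $U\setminus P\subseteq E$. Thus $|U|\le w_0/2+\delta$, and the next pool is $U$. It follows that $w^*\le2w_0\le16(c+\delta)$.

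A request that triggers resets from width $w$ costs at most $1+\min(w,c)$. Other requests to clean pages cost at most $c$ in total. Any remaining miss is on a page of $P$, and a request to such a page misses with probability at most $\min(1,c/|P|)$. While $P\ne U$ we have $|P|>w/2$ before each request, so these requests cost at most $2\min(w,c)$ for each width $w$. Once $P=U$, they cost at most $\sum_{j\le w^*}\min(1,c/j)$ altogether. Summing over the powers of two $w\le w^*$ gives a total of $O(c\log(2+w^*/c))$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ratio}]
Let phase $i$ have $c_i$ clean pages and defect $\delta_i$, with $\delta_1=0$. Cut each epoch into pieces at the phase boundaries. If phases $i-1$ and $i$ lie in the same epoch, then Claim~\ref{cl:erase} applies to phase $i$, because $k>2b$. The set it provides witnesses the defect. So the defects of such phases in an epoch $u$ with forecast $g$ sum to at most $3\pd(u,g)$. Each boundary between epochs accounts for at most two other phases, each of defect at most $k$.

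In both cases of Corollary~\ref{cor:cases} we get $\sum_i\delta_i=O(\eta)$. Also $\sum_i\delta_i\le kL$, where $L=\sum_i c_i$. By Lemma~\ref{lem:pool} and concavity, the expected cost is $O(L\log(2+\sum_i\delta_i/L))$. Lemma~\ref{lem:clean} completes the proof.
\end{proof}

\section{Metrical task systems}\label{sec:mts}

A general task system has no spare servers. Instead we maintain a \emph{plan}, which is a guess of all the remaining tasks, and act optimally for it. We index plans and forecasts by absolute time, and pad them with infinitely many zero tasks. For an interval $I$ of times, $\ed_I$ denotes the edit distance between the restrictions to $I$. By Claim~\ref{cl:ed}(d) it is monotone in $I$. For infinite $I$ we take the limit, which is reached once both sequences are zero.

\begin{lemma}\label{lem:plan}
There is a deterministic online algorithm that starts with the plan $x$ and, on seeing $y_t$, edits the plan for times $t,t+1,\dots$ so that it begins with $y_t$. The total cost of the edits is $O(d\log(2+d))$, where $d=\pd(y,x)$. This bound includes the cost of restoring the plan to $x_{>|y|}$ at the end.
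\end{lemma}

\paragraph{Algorithm description}
At each level $j\ge0$, run \textsc{track} with the single trace $x$ and $r=2^{j-1}$. The \emph{level-$j$ pieces} are obtained by cutting time at the epoch boundaries of all levels $j'\ge j$.

Each level keeps a plan $F_j$. Plans are updated from the higher levels down. When a level-$j$ piece begins at time $t$, let $g$ be the current forecast of level $j$. Let $I$ be the longest interval starting at $t$ with
\[\ed_I(F_{j+1},g)\le3\cdot2^j.\]
Set $F_j$ equal to $g$ on $I$ and to $F_{j+1}$ elsewhere. All sufficiently high levels are still in their first epoch, with forecast $x$, and for them $F_j=x$. The actual plan at time $t$ is $F_0$, with its first entry replaced by $y_t$.

\paragraph{Algorithm analysis}
We show that each level contributes $O(d)$ to the cost of the edits.

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let $H\ge0$ be the least integer with $2^{H-1}\ge d$. Every level $j\ge H$ has one piece and $F_j=x$. For $j<H$, Lemma~\ref{lem:track} bounds the number of level-$j$ pieces by $\sum_{i=j}^{H-1}O(1+d/2^i)=O(d/2^j)$.

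By Claim~\ref{cl:ed}(b) and (d), a level-$j$ piece $J$ with forecast $g$ has $\ed_J(y,g)\le2^j$. We claim that $F_j$ agrees with $g$ on $J$. This holds for $j\ge H$. If it holds at level $j+1$, then $\ed_J(y,F_{j+1})\le2^{j+1}$, because $J$ lies in one piece of that level. So $\ed_J(F_{j+1},g)\le3\cdot2^j$, and the interval $I$ contains $J$. This proves the claim.

In particular, $\ed_J(y,F_0)\le1$ on each level-$0$ piece. An alignment of strings of equal length leaves an even number of positions unmatched, so here it leaves none. The replacements of first entries during $J$ therefore cost at most $\ed_J(y,F_0)$. In total they cost at most $2d$ if $H=0$, and $O(d)$ otherwise.

When levels $0,\dots,j$ begin new pieces, we can turn the old $F_0$ into the new one by passing through the old $F_1,\dots,F_j$, then $F_{j+1}$, and then the new $F_j,\dots,F_1$. A step between levels $i$ and $i+1$ costs at most $3\cdot2^i$ on the remaining times, by Claim~\ref{cl:ed}(d). Each piece pays for one step when it begins and one when it ends, which also covers the final restoration. So each level $j<H$ costs $O(d)$, and the higher levels cost nothing.
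\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mts}]
Run \textsc{track} on $\pi$ with $r=D$, and apply Lemma~\ref{lem:plan} separately to each epoch $u$ and its forecast $g$. Serve each task by taking the first step of an optimal solution for the current plan.

As in \cite{CTT}, we use the optimal remaining cost as a potential. Let $V(s,F)$ be the optimal cost of serving the plan $F$ from state $s$. Each step costs exactly the resulting decrease in $V$. By \eqref{eq:lip}, editing the plan changes $V$ by at most the cost of the edits. If the epoch starts in state $s$ and ends in state $s'$, its cost is therefore at most
\[V(s,g)-V(s',g_{>|u|})+O(d\log(2+d)),\qquad d=\pd(u,g)\le D,\]
where positions in $g$ are counted from the start of the epoch.

In case (i) of Corollary~\ref{cor:cases}, we have $V(s,g)\le\opt(y)+\eta$ and $d\le\min(\eta,D)$, which gives the bound. In case (ii), we use
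\[V(s,g)-V(s',g_{>|u|})\le V(s,g_{\le|u|})+D\le V(s,u)+3D.\]
Here $V(s,u)$ exceeds the share of $u$ by at most $D$. So each of the $O(\eta/D)$ epochs costs at most its share plus $O(D\log(2+D))$. Since $\eta\ge D$ in this case, the bound follows.
\end{proof}

\begin{remark}
After halving all costs, $k$-server on a finite metric is a task system. The states are the configurations, and the task of a request is its distance to the nearest server. So Theorem~\ref{thm:mts} also covers traces whose points are only approximately right. If matching two different points costs their distance, we obtain cost $\opt+O(\eta\log(k+1))$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

In each construction the advice is fixed and the input is random. It suffices to bound the expected cost of deterministic algorithms, and then average over the coins of a randomized one.

\subsection{Caching}

We adapt the standard random input of \cite{Fiat}. Let $k\ge2$ and $3\le m\le k+1$. Among $k+1$ pages, call $m$ pages special. A \emph{round} requests all the other pages and then one special page. The trace $x$ has $n$ identical rounds. The input $y$ has $n$ rounds with independent uniform special pages. Thus $\eta\le2n$.

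At the start of each round some page is missing from the cache, and it is requested in the round with probability at least $1/m$. So the expected cost of any algorithm is at least $n/m$.

Let $B$ be the number of $(m-1)$-phases of the sequence of special pages. Each of these phases omits a page, and any two consecutive ones contain all pages. Hence $(B-1)/2\le\opt\le k+B$. By the coupon collector calculation, the phase lengths are independent with mean $mH_{m-1}$, where $H_j$ is the $j$-th harmonic number. So $B/n\to1/(mH_{m-1})$ in probability and in mean. In particular, $\eta/\opt\le4m^2$ with probability $1-o(1)$.

We may assume that the algorithm misses at most once per request, so the exceptional inputs contribute $o(n)$ to its cost. Its competitive ratio on inputs with $\eta/\opt\le4m^2$ is therefore at least $H_{m-1}$. For an error level $\epsilon\ge36$, take $m=\min(k+1,\lfloor\sqrt\epsilon/2\rfloor)$. This gives the ratio $\Omega(\log(2+\min(\epsilon,k)))$ on inputs with $\eta/\opt\le\epsilon$. The cases $\epsilon<36$ and $k=1$ are trivial, so the proof of Theorem~\ref{thm:ratio} is complete.

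The necessity of both terms in Theorem~\ref{thm:server} is known for Hamming distance \cite{EKMM}, and is easy to see directly. With $m=3$ above, the expected excess over $\opt$ is at least $n/9-o(n)$, while $\eta\le2n$. For the other term, request $2k$ new pages and then, at random, the first $k$ or the last $k$ of them. An online algorithm pays at least $2k+k/2$ in expectation, and the optimum pays at most $2k+1/2$. Repeating this $\log N$ times gives $N$ traces, one of which is the input, and an expected excess of $\frac{k-1}2\log N$.

\subsection{Task systems}

We now prove Theorem~\ref{thm:lower}. Let $h$ be the largest integer with $h4^h/4\le D$, so that $h=\Theta(\log D)$. Put $Q=h2^h$ and $Q_j=2^jQ$. The states form a cycle on the residues modulo $3Q_h$, with edges of length $1/6$. Its diameter is $h4^h/4$, and the initial state is $0$.

All tasks take only the values $0$ and $1$. The task $B_i$ is zero exactly at the states congruent to $i$ modulo $3$. For $1\le j\le h$, the \emph{mark} $M_j$ is zero exactly at the multiples of $3Q_j$. A \emph{tick} is the string $B_1B_2B_0$. The trace and the input will each consist of $T$ ticks, with marks between some of them.

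The ticks push every solution around the cycle. Lift the path of a solution to the integers, and define its \emph{offset} as its position minus the number of $B$-tasks so far.

\begin{claim}\label{cl:drift}
If the offset of a solution has total variation $\nu$, and the solution pays for $f$ tasks, then its cost is at least $T/2+\nu/18+f/2$.
\end{claim}

\begin{proof}
Call a step \emph{off} if it ends with an offset that is not divisible by $3$. The solution pays for the task at every off step. Suppose that a step changes the offset by $\delta$. At a mark, the movement costs $|\delta|/6$. At a $B$-task it costs $|\delta+1|/6$. This is at least $1/6+|\delta|/18$ if $3$ divides $\delta$, and it falls short of that value by at most $2/9$ otherwise. In the latter case this step or the previous one is off, and we charge the shortfall to it. Each off step is charged at most $4/9<1/2$. Summing over the marks and the $3T$ other tasks proves the claim.
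\end{proof}

Consider the dyadic intervals $J\subseteq\{1,\dots,2^h\}$ of lengths $2^j$ with $1\le j\le h$. Order them by right endpoint, with shorter intervals first in case of a tie. Give them independent random values $\xi_J$, equal to $0$ with probability $1/2$ and to each of $\pm1$ with probability $1/4$. Define
\[v_i=\sum_{J:\ i\text{ is in the left half of }J}\xi_J,\qquad\qquad o_J=Q\sum_{i\le\max J}v_i.\]
Each $v_i$ is a sum of at most $h$ independent centered terms. So $\E|v_i|\le\sqrt h$ and $|o_J|\le Q^2$.

In the above order, give each interval $J$ of length $2^j$ a \emph{segment} of $Q_j^2+2Q^2$ consecutive ticks. The middle $Q_j^2$ ticks form its \emph{test}. The segments together make up the ticks $1,\dots,T$.
\begin{itemize}
\item The trace $x$ has a mark $M_j$ after each tick $t$ of the segment with $t\equiv0\pmod{Q_j}$.
\item The input $y$ has a mark $M_j$ after each tick $t$ of the test with $t+o_J\equiv0\pmod{Q_j}$.
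\end{itemize}
Keeping the offset at $0$ shows that $\opt(x)\le T/2$. In $y$, the test has $Q_j$ marks, and each is free exactly when the offset is congruent to $3o_J$ modulo $3Q_j$.

\begin{claim}\label{cl:close}
$\E\ed(x,y)\le7\sqrt h\,Q_h$.
\end{claim}

\begin{proof}
In each segment of $x$, delete the marks outside the test shifted by $o_J$. This deletes $2Q^2/Q_j$ marks from a segment of level $j$, and $\sum_j2^{h-j}\cdot2Q/2^j\le Q_h$ marks in total. The shifted tests of $x$ are now equal to the tests of $y$. It remains to adjust the runs of unmarked ticks before, between and after them. The number of ticks to insert or delete is at most the total variation of the sequence $(o_J)$ with a $0$ added at each end. This is at most $2Q\sum_i|v_i|$, and each tick costs $3$.
\end{proof}

\begin{lemma}\label{lem:costly}
Every deterministic online algorithm has expected cost at least $T/2+hQ_h/48$ on $y$.
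\end{lemma}

\begin{proof}
Fix $J$ of length $2^j$, and condition on all values other than $\xi_J$. We claim that this determines the input before the test of $J$. An earlier test, for an interval $J'$ of length $2^{j'}$, depends only on $o_{J'}$ modulo $Q_{j'}$. Either $J'$ lies to the left of $J$, or $J'\subsetneq J$. In the first case $o_{J'}$ does not involve $\xi_J$. In the second case, the number of elements of the left half of $J$ up to $\max J'$ is a multiple of $2^{j'}$. So $\xi_J$ contributes a multiple of $Q_{j'}$ to $o_{J'}$, and the claim follows.

The offset of the algorithm at the start of the test of $J$ is thus determined. But $\xi_J$ contributes $\xi_JQ_j/2$ to $o_J$, so $3o_J$ is equally likely to be either of two opposite residues modulo $3Q_j$. With probability at least $1/2$, the offset is at distance at least $3Q_j/4$ from the required residue class. In that event, the algorithm either pays for all $Q_j$ marks or moves its offset by at least $3Q_j/4$ during the test. Either way, the test contributes at least $Q_j/24$ to $\nu/18+f/2$.

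The tests are disjoint. By Claim~\ref{cl:drift}, the expected cost exceeds $T/2$ by at least $\sum_{j=1}^h2^{h-j}Q_j/48=hQ_h/48$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The number $T$ is a multiple of $Q_h$. So we can concatenate $n$ copies of $x$ and $n$ independent copies of $y$, and all the bounds above are multiplied by $n$. By \eqref{eq:lip}, the resulting input has $\opt\le nT/2+\eta$. If the expected cost is always at most $\opt+\gamma\eta+\beta$, then Claim~\ref{cl:close} and Lemma~\ref{lem:costly} give
\[\frac{nhQ_h}{48}\le(1+\gamma)\cdot7n\sqrt h\,Q_h+\beta.\]
Letting $n\to\infty$ yields $\gamma\ge\sqrt h/336-1=\Omega(\sqrt{\log D})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACEPS} A. Antoniadis, C. Coester, M. Eli\'a\v{s}, A. Polak and B. Simon. Online metric algorithms with untrusted predictions. \emph{ICML}, 2020.

\bibitem{BLS} A. Borodin, N. Linial and M. Saks. An optimal on-line algorithm for metrical task system. \emph{J. ACM}, 1992.

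\bibitem{BCLL} S. Bubeck, M. B. Cohen, J. R. Lee and Y. T. Lee. Metrical task systems on trees via mirror descent and unfair gluing. \emph{SODA}, 2019.

\bibitem{CGK} D. Chakraborty, E. Goldenberg and M. Kouck\'y. Streaming algorithms for embedding and computing edit distance in the low distance regime. \emph{STOC}, 2016.

\bibitem{CTT} C. Coester, A. Tudose and A. Turoczy. Learning-augmented online minimization with dual predictions. \emph{ICML}, 2026. arXiv:2606.05380.

\bibitem{EKMM} M. Eli\'a\v{s}, H. Kaplan, Y. Mansour and S. Moran. Learning-augmented algorithms with explicit predictors. arXiv:2403.07413, 2024.

\bibitem{EKS} Y. Emek, S. Kutten and Y. Shi. Online paging with a vanishing regret. \emph{ITCS}, 2021.

\bibitem{Fiat} A. Fiat, R. Karp, M. Luby, L. McGeoch, D. Sleator and N. Young. Competitive paging algorithms. \emph{J. Algorithms}, 1991.

\bibitem{JPS} Z. Jiang, D. Panigrahi and K. Sun. Online algorithms for weighted paging with predictions. \emph{ICALP}, 2020.

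\bibitem{LaV} G. Landau and U. Vishkin. Fast string matching with $k$ differences. \emph{J. Comput. Syst. Sci.}, 1988.

\bibitem{LW} N. Littlestone and M. Warmuth. The weighted majority algorithm. \emph{Inform. and Comput.}, 1994.

\bibitem{LV} T. Lykouris and S. Vassilvitskii. Competitive caching with machine learned advice. \emph{ICML}, 2018.

\bibitem{MMS} M. Manasse, L. McGeoch and D. Sleator. Competitive algorithms for server problems. \emph{J. Algorithms}, 1990.

\bibitem{Recent} Optimal consistency, robustness, and smoothness for learning-augmented caching. Preprint, arXiv:2612.49603.

\bibitem{PS} E. Peserico and M. Scquizzato. Matching on the line admits no $o(\sqrt{\log n})$-competitive algorithm. \emph{ACM Trans. Algorithms}, 2023.

\bibitem{Rohatgi} D. Rohatgi. Near-optimal bounds for online caching with machine learned advice. \emph{SODA}, 2020.

\bibitem{ST} D. Sleator and R. Tarjan. Amortized efficiency of list update and paging rules. \emph{Commun. ACM}, 1985.

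\bibitem{Wei} A. Wei. Better and simpler learning-augmented online caching. \emph{APPROX}, 2020.

\end{thebibliography}
\end{document}
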